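\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\MM}{\mathbb M}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}
\newcommand{\tx}{\tilde x}
\newcommand{\tZ}{\tilde Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Liminal quantum homogeneous spaces}
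\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ergodic actions of compact quantum groups on unital $C^*$-algebras whose irreducible representations are finite dimensional. When the spectrum has an open component, the algebras that occur are, up to Morita equivalence, exactly the crossed products of liminal homogeneous spaces of compact groups by finite subgroups. For an arbitrary compact Hausdorff space $X$, some $M_n(C(X))$ is a quantum homogeneous space exactly when $X$ is the quotient of a homogeneous space by a finite subgroup acting freely.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact quantum group $\G=(A,\Delta)$ acts on a unital $C^*$-algebra $B$ through a unital $*$-homomorphism $\alpha:B\to B\otimes A$ for which $(\alpha\otimes id)\alpha=(id\otimes\Delta)\alpha$ and $\alpha(B)(1\otimes A)$ spans a dense subspace. The action is ergodic when only the scalars satisfy $\alpha(b)=b\otimes1$. As in \cite{Podles,Huang}, $B$ is a \emph{quantum homogeneous space} if some compact quantum group acts ergodically on it, and a \emph{homogeneous space} if some compact group does.

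The two notions differ: homogeneous spaces have a trace \cite{HLS}, while the Cuntz algebras are quantum homogeneous \cite{Wang99}. Huang \cite{Huang} conjectured that they agree for commutative algebras. His main theorem says that $C(X)$ is not a quantum homogeneous space when $X$ is countably infinite.

Later, De Commer, Kasprzak, Skalski and So\l tan \cite{DKSS} showed that a von Neumann algebra with an ergodic action and a matrix direct summand is finite dimensional. For connected spaces, Goswami and Joardar \cite{GJ} and Goswami \cite{Goswami} ruled out genuinely quantum isometric, respectively smooth, symmetries of closed manifolds. Freslon, Taipe and Wang \cite{FTW1,FTW2} determined the ergodic actions of quantum permutation groups on classical spaces. Type I conditions on the algebra $A$ itself are studied in \cite{BC,CKS}.

This paper treats unital \emph{liminal} $C^*$-algebras, that is, those whose irreducible representations are all finite dimensional. In this class finite groups are a new source of examples. If a compact group $K$ acts ergodically on $D$ and $F\subseteq K$ is a finite subgroup, then $D\rtimes F$ is a quantum homogeneous space. Our main theorem is a converse.

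\begin{theorem}\label{main}
Let $B$ be a unital liminal $C^*$-algebra whose spectrum has an open connected component. The following are equivalent.
\begin{enumerate}
\item $B$ is Morita equivalent to a quantum homogeneous space.
\item $B$ is Morita equivalent to $D\rtimes F$, where $D$ is a homogeneous space of a compact group and $F$ is a finite subgroup of that group.
\end{enumerate}
In this case the spectrum of $B$ has finitely many components, and the irreducible representations of $B$ have bounded dimension.
\end{theorem}

A countably infinite compact Hausdorff space has an isolated point and infinitely many components, so Huang's theorem is a special case. Theorem~\ref{main} also covers all connected spectra. We assume no smoothness, separability or Kac condition. The open component cannot be dispensed with, and ``liminal'' cannot be weakened to ``type I'' (Example~\ref{sharp}). For matrix algebras over a classical space, however, no hypothesis on the components is needed.

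\begin{theorem}\label{stable}
For a compact Hausdorff space $X$ the following are equivalent.
\begin{enumerate}
\item $M_n(C(X))$ is a quantum homogeneous space for some $n\geq1$.
\item $X\cong F\backslash Y$, where a compact group $H$ acts transitively on a compact Hausdorff space $Y$ and $F\subseteq H$ is a finite subgroup acting freely.
\end{enumerate}
If (1) holds with $n=1$, then $F$ can be taken trivial.
\end{theorem}

Thus Huang's conjecture is the case $n=1$, and its analogue for larger $n$ is false. For example, (1) holds for every spherical space form and every closed flat manifold, including the Klein bottle, which is not a homogeneous space. We do not determine the set of possible $n$.

The main difficulty is that a quantum group need not preserve the center of $B$, so it does not act on the spectrum. Instead we enlarge $B$ to an algebra $C$ with many classical automorphisms commuting with $\G$. In the finitely generated case $C$ comes from the frame bundle of a dense open part of the spectrum. The use of an invariant metric, of commutation between an action and its derivatives, and of the frame bundle follows ideas of \cite{GJ,Goswami}, where the manifold and the smoothness of the action are given. Our choice of connection is modelled on harmonic cocycles of groups, as in \cite{Ozawa}. We also use the theorem of \cite{DKSS}.

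Section 2 fixes notation and recalls the results we use. In Section 3 we construct a Riemannian structure on the spectrum and compute the covariant derivatives of the action (Proposition~\ref{derivatives}). In Section 4 we construct $C$ (Theorem~\ref{galois}) and prove Theorem~\ref{main}. Section 5 proves Theorem~\ref{stable}.

\section{Preliminaries}

For background see \cite{NT,Podles,Boca}. We write $\odot$ for the algebraic tensor product and $\sim$ for Morita equivalence. Subalgebras and representations are unital and respect the involution. Ideals of $C^*$-algebras are closed.

Let $\sA\subseteq A$ be the dense Hopf $*$-algebra, with counit $\varepsilon$ and antipode $\kappa$. Passing to the reduced quantum group preserves ergodicity \cite[Section 3.2]{Huang}, so we assume that the Haar state $h$ is faithful. Each irreducible class contains a unitary $u=(u_{ij})$ for which
\begin{equation}\label{orth}
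h(u_{si}u_{tj}^*)=\delta_{st}\delta_{ij}\frac{\lambda_i}{M},\qquad
h(u_{tj}^*u_{si})=\delta_{st}\delta_{ij}\frac{\lambda_s^{-1}}{M},
\end{equation}
where $\lambda_i>0$ and $M=\sum\lambda_i=\sum\lambda_i^{-1}$. The Woronowicz functionals $f_z(u_{ij})=\delta_{ij}\lambda_i^z$ are multiplicative, and $f_z(a^*)=\overline{f_{-\bar z}(a)}$. The unitary antipode $\kappa_0$ is a $*$-antiautomorphism of $A$ with $\kappa^{-1}(u_{ij})=(\lambda_j/\lambda_i)^{1/2}\kappa_0(u_{ij})$.

Let $\alpha$ be an ergodic action on $B$. Its Podle\'s algebra $\sB$ is dense and is the direct sum of the spectral subspaces, which are finite dimensional \cite{Boca}. The invariant state $\mu$, given by $\mu(b)1=(id\otimes h)\alpha(b)$, is faithful on $\sB$. We call $B$ \textbf{reduced} if $\mu$ is faithful on $B$. In general the action descends to the image $B_r$ of the GNS representation, which is reduced and has the same Podle\'s algebra. Passing to the weak closure in \cite[Theorem 3.4]{DKSS} gives the following.

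\begin{theorem}[\cite{DKSS}]\label{dkss}
If $B$ is reduced and has a nonzero finite dimensional direct summand, then $B$ is finite dimensional.
\end{theorem}

If $E$ is a faithful unital positive map between $C^*$-algebras, functional calculus gives
\begin{equation}\label{norm}
\|c\|=\lim_{k\to\infty}\|E((c^*c)^k)\|^{1/2k}.
\end{equation}
For a representation $y:\sB\to M_n$ put $\alpha_y=(y\otimes id)\alpha$. Since $(id\otimes h)\alpha_y=\mu(\cdot)1$, formula \eqref{norm} shows that $\alpha_y$ extends to an embedding $B_r\to M_n\otimes A$. It is equivariant for the coaction $id\otimes\Delta$.

In a $*$-algebra with a coaction of $\sA$, such as $\sB$ or $M_n\odot\sA$, an \textbf{invariant} subspace means a subcomodule. A \textbf{multiplet} of type $u$, where $u$ is a finite dimensional unitary representation, is a family $(e_k)$ such that the coaction sends $e_k$ to $\sum_je_j\otimes u_{jk}$. Every finite dimensional invariant subspace is spanned by a multiplet. For two multiplets of the same type, $\sum_ke_ke_k'^*$ is fixed by the coaction. In the same way, for a multiplet in $\sB$, linear maps $\ell,\ell':\sB\to M_n$ and $T\in M_n$,
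\begin{equation}\label{inv}
\sum_k(\ell\otimes id)\alpha(e_k)\,(T\otimes1)\,(\ell'\otimes id)\alpha(e_k^*)=\sum_k\ell(e_k)T\ell'(e_k^*)\otimes1.
\end{equation}
If $E$ is an equivariant linear map into $\sB$ and $(c_k)$ is a multiplet of type $u$ in its domain, then the matrix $(E(c_k^*c_l))$ belongs to
\begin{equation}\label{gram}
\sB(u)=\{T\in M_{\dim u}(\sB):\alpha(T)=u^*Tu\}.
\end{equation}
This is a $*$-algebra. It is finite dimensional because the entries of its elements lie in finitely many spectral subspaces.

The next lemma is a standard Perron--Frobenius argument.

\begin{lemma}\label{PF}
Let $x:\sB\to M_m$ be a representation. Let $(e_k)$ be a multiplet with $*$-closed span such that $\sum e_ke_k^*=1$ and the $x(e_k)$ generate $M_m$. Put $\Theta_x(T)=\sum x(e_k)Tx(e_k)^*$.
\begin{enumerate}
\item If $\Pi$ is a representation of $\sB$ on $H$ and $w:\C^m\to H$ satisfies $\sum\Pi(e_k)wx(e_k)^*=w$, then $\Pi(e_k)w=wx(e_k)$ for all $k$.
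\item The Ces\`aro means of the powers of $\Theta_x$ converge to $\phi_x(\cdot)1$ for a faithful state $\phi_x$, and $1-\Theta_x$ is invertible on $\ker\phi_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $\Theta_x$-invariant state $\phi_x$. The left ideal $\{T:\phi_x(T^*T)=0\}$ is stable under right multiplication by the $x(e_k)^*$, so it is zero. In (1), put $d_k=\Pi(e_k)^*w-wx(e_k)^*$. Then $\sum d_k^*d_k=\Theta_x(w^*w)-w^*w$, and applying $\phi_x$ gives $d_k=0$. This proves (1). Taking $\Pi=x$ shows that $\Theta_x$ fixes only scalars, and (2) follows from the mean ergodic theorem.
\end{proof}

For liminal algebras we use \cite[Chapters 3, 4, 10, 11]{Dixmier}. The spectrum $\hat B$ is a Baire space with closed points, on which the dimension is lower semicontinuous. Hence the set $\hat B_0$ of points near which the dimension is constant is open and dense. Each point of $\hat B_0$ has a neighborhood $V$ whose ideal is isomorphic to $C_0(V,M_n)$. The map from irreducible representations on $\C^n$ to the $n$-dimensional part of $\hat B$ is continuous and open. Clopen subsets of $\hat B$ correspond to central projections, and open components to minimal central projections. Subalgebras of $B$ are liminal, and the Stone--Weierstrass theorem holds for $B$.

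\section{Actions on liminal $C^*$-algebras}

In this section $\alpha$ is ergodic and $B$ is liminal and reduced.

\subsection{The modular automorphism}

Put $\sigma^z=(id\otimes f_z)\alpha$ on $\sB$, and $\sigma=\sigma^1$. Call a representation $y:\sB\to M_n$ \textbf{balanced} if $\Tr\circ\, y\circ\sigma=\Tr\circ\, y$. Then $\Tr\circ\, y$ kills the eigenvectors of $\sigma$ with eigenvalue different from $1$. So it is invariant under all $\sigma^z$, and so is $\ker y=\{a:\Tr y(a\sB)=0\}$. If $y$ is also irreducible, it follows that $y\sigma^z=\Ad(Q_y^z)y$ for a positive invertible matrix $Q_y$.

\begin{lemma}\label{modular}
We have $\mu(ab)=\mu(b\sigma(a))$ for $a,b\in\sB$. If $\sB$ is finitely generated, every point of $\hat B_0$ is balanced.
\end{lemma}

\begin{proof}
Any two elements lie in a finitely generated invariant subalgebra, so we may assume that $\sB$ is finitely generated. On the space of multiplets of each irreducible type, diagonalize simultaneously the inner products $\sum e_ie_i'^*$ and $\sum\lambda_i^{-1}\mu(e_i'^*e_i)$. By \eqref{orth} we get a basis of $\sB$, made of multiplets and orthogonal for both $\mu(ab^*)$ and $\mu(b^*a)$, with
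\[
\sum_ie_ie_i^*=1,\qquad\mu(e_ie_i^*)=\frac{\lambda_i}M,\qquad\mu(e_i^*e_i)=\frac1{cM}.
\]
Here $c>0$ depends on the multiplet. Define $\sigma'(e_i)=c\lambda_ie_i$. Then $\mu(ab)=\mu(b\sigma'(a))$ for $a\in\sB$ and $b\in B$. Hence $\sigma'$ is multiplicative and $\sigma'(a^*)=\sigma'^{-1}(a)^*$. The same holds for $\tau=\sigma'\sigma^{-1}$, whose eigenvalues are the numbers $c$. If $c$ is an eigenvalue, so is $c^{-1}$. So is $c^k$, because the words of length $k$ in the $e_i$ are not all zero. To prove $\sigma'=\sigma$ it therefore suffices to bound $c$ from above.

On a nonzero ideal $C_0(V,M_n)$ we have $\mu=\int\Tr(Q_yy(\cdot))\,d\nu(y)$, with density matrices $Q_y$ and a measure $\nu$ of full support. On $B$ this integral is dominated by $\mu$. Since $\sB$ has countable dimension, almost every $y$ satisfies
\[
Q_y\,y(a)=y(\sigma'(a))\,Q_y\qquad(a\in\sB).
\]
For such $y$ the kernel of $Q_y$ is $y(\sB)$-stable, hence zero. Choose $N$ and a set $V_0$ of such points with $\nu(V_0)>0$ and $\|Q_y\|\|Q_y^{-1}\|\leq N$ on $V_0$. For $y\in V_0$ we have $y(e_i)=0$ unless $c\lambda_i\leq N$. Thus
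\[
\nu(V_0)\leq\sum_{c\lambda_i\leq N}\mu(e_ie_i^*)\leq\frac{N^2}{c^2}\sum_i\frac{\lambda_i^{-1}}M=\frac{N^2}{c^2},
\]
which is the required bound. Almost every $y\in V$ is now balanced, and by continuity all are.
\end{proof}

\begin{lemma}\label{expect}
Let $y:\sB\to M_n$ be irreducible and balanced. There is a faithful equivariant conditional expectation $E_y:M_n\otimes A\to\alpha_y(B)\cong B$ which maps $M_n\odot\sA$ onto $\sB$. Likewise, for an invariant subalgebra $\sB'\subseteq\sB$ there is a faithful equivariant conditional expectation of $B$ onto the closure of $\sB'$ which maps $\sB$ onto $\sB'$.
\end{lemma}

\begin{proof}
This is Takesaki's argument. Let $\varphi$ be the faithful state proportional to $\Tr(Q_y^{-1}\cdot)\otimes h$. By \eqref{orth}, its modular automorphism sends $T\otimes u_{ji}$ to $\lambda_j\lambda_iQ_y^{-1}TQ_y\otimes u_{ji}$. Hence it sends $\alpha_y(b)$ to $\alpha_y(\sigma(b))$. The spectral subspaces of $M_n\odot\sA$ are finite dimensional and mutually orthogonal for $\varphi(a^*b)$. So the orthogonal projection onto $\alpha_y(\sB)$ is defined on $M_n\odot\sA$, and it is equivariant. It is a bimodule map because $\alpha_y(\sB)$ is stable under the modular automorphism. It is therefore implemented by compression to $L^2(B,\mu)$, and extends to a $\varphi$-preserving conditional expectation. For $\sB'$ use $\mu$ and Lemma~\ref{modular}.
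\end{proof}

For a representation $x:B\to M_m$, Stinespring's theorem applied to $xE_y$ gives a representation $\rho$ of $A$ on a Hilbert space $H$ and an isometry $v:\C^m\to\C^n\otimes H$ with
\begin{equation}\label{stine}
v^*cv=x(E_y(c)),\qquad\alpha_y(b)v=vx(b).
\end{equation}
Here and below $M_n\otimes A$ acts through $id\otimes\rho$. The next lemma is an analogue of the coamenability criterion \cite[Theorem 2.4]{CKS}.

\begin{lemma}\label{kesten}
If $\sB$ is finitely generated, every irreducible balanced $y:\sB\to M_n$ extends to $B$.
\end{lemma}

\begin{proof}
Take $x\in\hat B_0$, which is balanced, and $\rho,v$ as in \eqref{stine}. For a multiplet of irreducible type we have $\sum_j(y(e_j)\otimes\rho(u_{ji}))v=vx(e_i)$. Multiply on the left by $1\otimes\rho\kappa^{-1}(u_{il})$ and sum over $i$. With $w=(Q_y^{1/2}\otimes1)vQ_x^{-1/2}$, the result is
\[
(y(e_l)\otimes1)w=\sum_i(1\otimes\rho\kappa_0(u_{il}))\,w\,x(e_i).
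\]
Write $w=\sum w_s\otimes\eta_s$ with $w_s:\C^m\to\C^n$ and $\eta_s\in H$, and put $w'=\sum w_s^*\otimes\bar\eta_s$. The formula $\bar\rho(a)\bar\eta=\overline{\rho\kappa_0(a^*)\eta}$ defines a representation of $A$ on $\bar H$. The last display becomes $w'y(e_l^*)=(x\otimes\bar\rho)\alpha(e_l^*)w'$. Since $w'\neq0$, $y$ is contained in the representation $(x\otimes\bar\rho)\alpha$ of $B$.
\end{proof}

\subsection{A smooth structure on the spectrum}

For the rest of this section $\sB$ is finitely generated. The balanced representations $\sB\to M_n$ form a real algebraic set. By Lemmas~\ref{modular} and~\ref{kesten}, the irreducible representations of $B$ on $\C^n$ with class in $\hat B_0$ form an open subset of it. A real algebraic set is a smooth submanifold near each point of a dense open subset \cite[Chapter 9]{BCR}, and $PU(n)$ acts freely on irreducible representations.

Local sections of this action give \textbf{charts}. A chart is an open subset $V\subseteq\hat B$, identified with a Euclidean ball, together with a smooth family of representatives $y:\sB\to M_n$, $y\in V$. We write $b(y)$ for $y(b)$. The ideal of $V$ is $C_0(V,M_n)$. Since a section is transverse to the orbits,
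\begin{equation}\label{outer}
b\mapsto\partial_\xi b(y)\text{ is not an inner derivation if }0\neq\xi\in T_yV.
\end{equation}
It follows that $\sB$ maps onto the $1$-jets of $M_n$-valued functions at $y$. Otherwise some nonzero complex $\xi$ would make $\partial_\xi$ vanish on $\ker y$. Then $\partial_\xi$, and hence its real and imaginary parts, would be inner.

Let $U$ be the union of a maximal disjoint family of charts. It is dense in $\hat B$. We write $\MM$ for $M_n$, with $n$ depending on the chart, and regard $C_c^\infty(U,\MM)$ as a subset of $B$. For $b\in B$ let $\beta(b)$ be the function $y\mapsto\alpha_y(b)\in\MM\otimes A$ on $U$.

\begin{lemma}\label{smooth}
The function $\beta(b)$ is smooth for every $b$ in the algebra $B^\infty=\sB+C_c^\infty(U,\MM)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of $b\in B$ for which $y\mapsto b(y)$ and $\beta(b)$ are smooth. It is a subalgebra containing $\sB$. By Fourier inversion it is closed under smooth functions of finitely many commuting self-adjoint elements. Fix a smooth function $\theta$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$.

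Let $V$ be any neighborhood of a point $x$ in a chart. Take a real $f\in C_c(V)$ equal to $1$ near $x$, and $b=b^*\in\sB$ with $\|b-f\|<1/4$. Then $\chi=\theta(b)\in\mathcal S$ is killed by every irreducible representation that kills $f$. So $\chi\in C_c^\infty(V,M_n)$, and $\chi=1$ near $x$. By \cite{Razmyslov} there is a multilinear polynomial $p$ whose values on $M_n$ are scalar and not all zero. The elements $p(\chi b_1,\dots,\chi b_r)$, $b_i\in\sB$, belong to $\mathcal S\cap C_c^\infty(V)$ and have arbitrary $1$-jets at $x$.

Hence $\mathcal S\cap C_c^\infty(U)$ contains real functions $z_1,\dots,z_d$ which are coordinates on a neighborhood $V'$ of $x$, and a real function $z_0$ supported in $V'$ with $z_0(x)=1$. Every smooth function supported close to $x$ has the form $\theta(z_0)\psi(z_1,\dots,z_d)$, so it lies in $\mathcal S$. To finish, multiply by elements of $\sB$ which form a basis of $M_n$ near $x$, and use a partition of unity.
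\end{proof}

\subsection{Covariant derivatives of the action}

Fix a multiplet $(e_k)$ with $\sum e_ke_k^*=1$ whose span is $*$-closed and generates $\sB$. In a chart put
\[
s_j=\sum_ke_k\partial_je_k^*,\qquad\omega_j=(1-\Theta_y)^{-1}(s_j-\phi_y(s_j)),\qquad\nabla_j=\partial_j+[\omega_j,\cdot\,].
\]
By Lemma~\ref{PF}, $1$ is a simple eigenvalue of $\Theta_y$, so $\phi_y$ and $\omega_j$ depend smoothly on $y$. Both $s_j$ and $\omega_j$ are skew-adjoint, so $\nabla_j$ is a $*$-derivation. By construction,
\begin{equation}\label{harm}
\sum_ke_k\nabla_je_k^*\text{ is scalar valued.}
\end{equation}
Put $m_{ij}=\sum_k\nabla_ie_k\nabla_je_k^*$ and $g_{ij}(y)=\operatorname{Re}\phi_y(m_{ij}(y))$. By \eqref{outer} and the faithfulness of $\phi_y$, $g$ is a Riemannian metric. Using its Levi-Civita connection, we extend $\nabla$ to covariant tensor fields with values in $\MM$ or in $\MM\otimes A$.

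Consider a triple $(x,y,\rho)$, where $x,y\in U$ have dimensions $m,n$ and $\rho$ is a representation of $A$ on $H$. Let $\mathcal T$ be the Hilbert space of maps $v:\C^m\to\C^n\otimes H$ with $\alpha_y(b)v=vb(x)$ for all $b$. Their ranges span the $x$-isotypic subspace $\mathcal H=\mathcal T\otimes\C^m$.

\begin{proposition}\label{derivatives}
All charts have the same dimension $d$. For each triple there are commuting self-adjoint operators $a_{ij}$ on $\mathcal T$ such that
\begin{equation}\label{isom}
g_{ii'}(y)=\sum_{j,j'}a_{ij}a_{i'j'}g_{jj'}(x),
\end{equation}
and such that, for $b\in B^\infty$ and $k\geq0$,
\begin{equation}\label{chain}
\nabla^k_{i_1\dots i_k}\beta(b)(y)\big|_{\mathcal H}=\sum_{j_1,\dots,j_k}a_{i_1j_1}\cdots a_{i_kj_k}\otimes\nabla^k_{j_1\dots j_k}b(x).
\end{equation}
\end{proposition}

\begin{proof}
We use two observations.

(a) If $a=a^*$ and $[a,[a,w]]=0$ in a $C^*$-algebra, then $[a,w]=0$. This well-known fact holds because $e^{ita}we^{-ita}=w+it[a,w]$ is bounded.

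(b) Fix $y$ and an open set $V\subseteq U$. If $c\in\MM\otimes A$ kills $\mathcal H$ for all $x\in V$ and all $\rho$, then $c\,\alpha_y(z)=0$ for $z\in C_c^\infty(V)$. Indeed $E_y(c^*c)$ vanishes on $V$ by \eqref{stine}, and $E_y$ is faithful.

\emph{Step 1: first derivatives.} Fix a triple, an index $i$ and $v\in\mathcal T$. Put $\delta(b)=\nabla_i\beta(b)(y)v$, so that $\delta(bb')=\alpha_y(b)\delta(b')+\delta(b)b'(x)$. By \eqref{inv} and \eqref{harm},
\begin{equation}\label{harm2}
\sum_k\alpha_y(e_k)\delta(e_k^*)\in\C v.
\end{equation}
For $z\in C_c^\infty(U)$, the identity $\delta(zb)=\delta(bz)$ reads
\[
\alpha_y(b)\delta(z)-\delta(z)b(x)=(\alpha_y(z)-z(x))\delta(b).
\]
Take $b=e_k^*$, multiply on the left by $\alpha_y(e_k)$ and sum. The right side becomes zero by \eqref{harm2}, so $\delta(z)\in\mathcal T$ by Lemma~\ref{PF}(1). Hence both sides vanish for all $b$ and $z$. This says that the range of $\delta(b)$ lies in $\mathcal H$.

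Thus $\delta$ is a derivation of $B^\infty$ into $\mathcal T\otimes M_m$, which is a bimodule through $x$. It kills $(\ker x)^2$, so it depends only on the $1$-jet at $x$. Therefore
\[
\delta(b)=\sum_jv_j\otimes\nabla_jb(x)+[T,b(x)],\qquad v_j\in\mathcal T,\quad T\in\mathcal T\otimes\ker\phi_x.
\]
By \eqref{harm} and \eqref{harm2}, $(\Theta_x-1)T\in\mathcal T\otimes1$, so $T=0$. Let $z_j\in C_c^\infty(U)$ be real and equal to the $j$th coordinate near $x$. Then $v_j=\nabla_i\beta(z_j)(y)v$, and $a_{ij}:v\mapsto v_j$ is self-adjoint. This proves \eqref{chain} for $k=1$.

\emph{Step 2: commutativity.} Let $a=\beta(z)$ with $z\in C_c^\infty(U)$ real. By Step 1 and (b), the skew-adjoint element $[\nabla_ia,a]$ annihilates $a$. So it commutes with $a$, and it vanishes by (a).

Let $\mathcal N$ be the commutant of $\beta(C_c^\infty(U))$ in $C^\infty(U,\MM\otimes A)$. For $c\in\mathcal N$, the element $[\nabla_ic,a]=-[c,\nabla_ia]$ commutes with $a$, so it vanishes by (a). Hence $\nabla_i$ preserves $\mathcal N$, and therefore its center $\mathcal Z$. Since $\beta(C_c^\infty(U))\subseteq\mathcal Z$, the $a_{ij}$ commute.

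For self-adjoint $c\in\mathcal Z$, the element $[\nabla_i,\nabla_j]c\in\mathcal Z$ is the commutator of the curvature of $\omega$ with $c$. It vanishes by (a). So elements of $\mathcal Z$ have symmetric Hessians.

\emph{Step 3: the metric.} By \eqref{inv} and Step 1, for every $r\geq0$,
\[
(\Theta_y^r(m_{ii'}(y))\otimes1)\big|_{\mathcal H}=\sum_{j,j'}a_{ij}a_{i'j'}\otimes\Theta_x^r(m_{jj'}(x)).
\]
Taking Ces\`aro means and real parts gives \eqref{isom}. For any $x,y$ there is $\rho$ with $\mathcal T\neq0$, by \eqref{stine}. A point of the joint spectrum of the $a_{ij}$ then defines an isometry $T_yU\to T_xU$. By symmetry the dimensions agree.

\emph{Step 4: higher derivatives.} Let $V$ be open and relatively compact in a chart. Let $t$ and $\hat t$ be smooth $k$-tensor fields on $U$, with values in $\MM$ and $\MM\otimes A$. Call them \emph{related} if
\[
\hat t_{i_1\dots i_k}(y)\big|_{\mathcal H}=\sum a_{i_1j_1}\cdots a_{i_kj_k}\otimes t_{j_1\dots j_k}(x)
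\]
for all triples with $x\in V$. By Steps 2 and 3, the relation is preserved by sums, tensor products, permutations of indices and contractions with $g$. It suffices to show that $\nabla$ preserves it.

Suppose first that $t=0$. By (b), $\hat t\beta(z)=0$ for $z\in C_c^\infty(V)$. Differentiating $\hat t\beta(z)^2=0$ and using Step 2 gives $(\nabla\hat t)\beta(z)^2=0$. So $\nabla\hat t$ is related to $0$. Together with Step 1 this settles the case $k=0$.

Next take $t=dz$ and $\hat t=\nabla\beta(z)$ with $z\in C_c^\infty(U)$. Write $\Gamma(a,b)=\sum g^{ij}\nabla_ia\nabla_jb$. The identity
\[
2\nabla^2a(\operatorname{grad}b,\operatorname{grad}c)=\Gamma(b,\Gamma(a,c))+\Gamma(c,\Gamma(a,b))-\Gamma(a,\Gamma(b,c))
\]
holds for scalar functions, and by Step 2 it holds in $\mathcal Z$. By the case $k=0$, its right sides for $(z,z',z'')$ and for $(\beta(z),\beta(z'),\beta(z''))$ are related. The differentials of $z'$ and $z''$ at $x$ are arbitrary. So in orthonormal bases at $x$ and $y$,
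\[
\sum_{i,i'}\nabla^2_{ii'}\beta(z)(y)\,a_{ij}a_{i'j'}=\nabla^2_{jj'}z(x)\quad\text{on }\mathcal H.
\]
The matrix $(a_{ij})$ is now orthogonal, so $\nabla^2z$ and $\nabla^2\beta(z)$ are related.

On $V$, a general $t$ is a finite sum of terms $f\,dz_1\otimes\dots\otimes dz_k$ with $f\in C_c^\infty(U,\MM)$ and $z_i\in C_c^\infty(U)$. The preceding cases and the Leibniz rule complete the proof.
\end{proof}

\section{Galois extensions}

Let $\alpha$ be an ergodic action on a liminal reduced $B$. Choose an irreducible representation $\pi:B\to M_n$ and identify $B$ with $\alpha_\pi(B)$.

An \textbf{extension} based at $\pi$ is an invariant subalgebra $\sC$ with $\sB\subseteq\sC\subseteq M_n\odot\sA$. Write $C$ for its closure and $R=\sC\cap(M_n\otimes1)$ for its fixed point algebra. Let $\Aut(\sC)$ be the group of equivariant $*$-automorphisms. They preserve the finite dimensional spectral subspaces, and they are isometric by \eqref{norm} applied to $id\otimes h$. So $\Aut(\sC)$ is a compact group acting continuously on $C$. We use three closed subgroups:
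\begin{itemize}
\item $L$, the automorphisms fixing $\sB$ pointwise;
\item $K$, those fixing every central projection of $B$;
\item $I=\Ad\,\mathcal U(R)$, where $\mathcal U(R)$ is the unitary group of $R$. It is connected and normal.
\end{itemize}

\begin{definition}
The extension is \textbf{Galois} if $\sC^L=\sB$. A \textbf{lift} of an irreducible representation $x:B\to M_m$ is a representation $\tx:\sC\to M_m$ which agrees with $x$ on $\sB$. We define $\Phi_{\tx}:\sC\to C(K,M_m)$ by $\Phi_{\tx}(c)(k)=\tx(kc)$.
\end{definition}

The central result of this section is the following.

\begin{theorem}\label{galois}
Let $\G$ act ergodically on a unital liminal $C^*$-algebra $B$. Then $B$ is reduced and its central projections lie in $\sB$. There is a Galois extension in which every $x\in\hat B_0$ has a lift $\tx$ satisfying, for all $b\in\sB$,
\begin{equation}\label{cover}
\|\Phi_{\tx}(b)\|=\inf\{\|eb\|:e\text{ is a central projection of }B,\ x(e)=1\}.
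\end{equation}
\end{theorem}

\subsection{Properties of extensions}

\begin{lemma}\label{stab}
Let $\tx$ be a lift in an extension $\sC$.
\begin{enumerate}
\item $\tx$ is injective on $R$, and each $k\in\Aut(\sC)$ is determined by $\tx k$.
\item If $\tx k\cong\tx$ and $k$ fixes pointwise a subalgebra on which $\tx$ is irreducible, then $k=1$. In particular $I\cap L=1$.
\item $I$ has finite index in $\{k\in\Aut(\sC):\tx k\cong\tx\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a multiplet $(e_j)$ in $\sB$ to which Lemma~\ref{PF} applies for both $x$ and $\pi$. By \eqref{inv}, the map $r\mapsto\sum e_jre_j^*$ on $R$ is the restriction of $\Theta_\pi$. It preserves $R\cap\ker\tx$. So if $r\in R\cap\ker\tx$, then $\phi_\pi(r^*r)1\in\ker\tx$, and $r=0$.

If $\tx k=\tx k'$, then $(k-k')(\sC)$ is an invariant subspace of $\ker\tx$. A multiplet $(c_j)$ in it has $\sum c_jc_j^*\in R\cap\ker\tx=0$, so $k=k'$. This proves (1). In (2) the intertwining unitary is scalar, so (1) applies.

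By (1), the group in (3) embeds in $PU(m)$, so it is a compact Lie group. Let $\delta$ be the generator of a one-parameter subgroup. Then $\tx\delta=[T,\tx(\cdot)]$ with $T\in\ker\phi_x$ skew-adjoint. The element $\sum e_j\delta(e_j^*)$ lies in $R$, and $\tx$ sends it to $\Theta_x(T)-T$. Since $1-\Theta_x$ preserves $\tx(R)\cap\ker\phi_x$ and is injective on $\ker\phi_x$, we get $T\in\tx(R)$. By (1) the one-parameter subgroup lies in $I$, which proves (3).
\end{proof}

For a lift $\tx$ let $S=\{s\in K:\tx s\cong\tx\}$. This group acts on $M_m$ by $s\cdot\tx(c)=\tx(sc)$. Let $C(K,M_m)^S$ be the algebra of functions with $f(sk)=s\cdot f(k)$, on which $K$ acts by right translation.

\begin{lemma}\label{ext}
Let $\sC$ be Galois.
\begin{enumerate}
\item Every lift $\tx$ extends to $C$, and $\Phi_{\tx}(C)=C(K,M_m)^S$.
\item If a dense set of points of $\hat B$ have lifts, then the lifts are jointly faithful on $C$, the center of $B$ is central in $C$, and $K$ contains the identity component of $\Aut(\sC)$.
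\item Suppose that $\Phi_{\tx}$ is injective on a nonzero ideal of $B$. Then $\ker\Phi_{\tx}=(1-z)C$ for a minimal central projection $z$ of $B$. Moreover $C^K$ is finite dimensional and contained in $\sB$.
\item $B\sim C\rtimes L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging over $L$ gives a faithful conditional expectation $E_L:C\to B$.

(1) For $c\in\sC$, the function $f(l)=\tx(lc)$ satisfies $\int_L(f^*f)^k=x(E_L((c^*c)^k))$. So $\|f\|\leq\|c\|$ by \eqref{norm}. The description of the image follows from the Stone--Weierstrass theorem.

(2) The common kernel of all lifts is $L$-invariant and meets $B$ trivially, so it is zero. Lifts send central elements of $B$ to scalars, so these are central in $C$. Each central projection of $C$ is fixed by an open subgroup of $\Aut(\sC)$.

(3) Let $J$ be the given ideal and $N=\ker\Phi_{\tx}$. Then $E_L(N)J=0$, so $NJ=0$. The annihilator $N^\perp$ is thus a nonzero $K$-invariant ideal, and $\Phi_{\tx}$ is injective on it. Since $C(K,M_m)^S$ has no nontrivial $K$-invariant ideal, $C=N\oplus N^\perp$. The unit $z$ of $N^\perp$ lies in $C^K\subseteq B$. It is minimal because $\Phi_{\tx}$ sends each central projection of $B$ to $0$ or $1$. Finally $C^K$ is the closure of the invariant subalgebra $\sC^K\subseteq\sB$, and its summand $zC^K$ embeds in $M_m$. Theorem~\ref{dkss} applies.

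(4) Let $\mathcal O(L)$ be the algebra of representative functions. Let $\sE\subseteq\sC\odot\mathcal O(L)$ be spanned by the functions $l\mapsto c\,l(c')$ with $c,c'\in\sC$. Its closure in $C\rtimes L$ is an ideal Morita equivalent to $C^L=B$ \cite{Rieffel}. We show that $\sE=\sC\odot\mathcal O(L)$.

The space $\sE$ is a left $\sC$-submodule, invariant under the coaction and under right translations. The same is true of its orthogonal complement $\sE'$ for the inner product $\int_L(\Tr\otimes h)(f^*f')$. The joint spectral subspaces are finite dimensional, so $\sC\odot\mathcal O(L)=\sE\oplus\sE'$.

Apply the lift $\tilde\pi=id\otimes\varepsilon$ of $\pi$. Since the sum is one of left modules, we get $M_n\odot\mathcal O(L)=\tilde\pi\sE\oplus\tilde\pi\sE'$. By Lemma~\ref{stab}(2) the representations $\tilde\pi l$ are pairwise inequivalent. Hence the translation invariant space $\tilde\pi\sE$ is dense in $C(L,M_n)$, and equals $M_n\odot\mathcal O(L)$. So $\tilde\pi\sE'=0$. Since $\sE'$ is invariant and $(\varepsilon\otimes id)\Delta=id$, we conclude that $\sE'=0$.
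\end{proof}

\subsection{The finitely generated case}

\begin{proposition}\label{fg}
Suppose that $\sB$ is finitely generated and that the class of $\pi$ lies in $U$. There is a Galois extension based at $\pi$ in which every $x\in U$ has a lift with $\ker\Phi_{\tx}=(1-z)C$, for a minimal central projection $z$ of $B$. Moreover:
\begin{enumerate}
\item $B$ has finitely many central projections, and they lie in $\sB$.
\item If $z$ is a minimal central projection, $J\subseteq zB$ is a nonzero ideal, and $b\in\sB$ satisfies $bJ=0$, then $bz=0$.
\item Every representation of $\sB$ on a Hilbert space extends to $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a unitary conjugation, $\pi$ is the representative given by its chart. Let $P\to U$ be the bundle of orthonormal frames $q:\mathbb R^d\to T_yU$. Let $\sF\subseteq C^\infty(P,\MM)\odot\sA$ be the subalgebra generated by the functions
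\[
q\mapsto\nabla^k\beta(b)(q\xi_1,\dots,q\xi_k),\qquad b\in\sB,\quad k\geq0,\quad\xi_i\in\mathbb R^d.
\]
It is invariant. The group $O(d)$ acts on it locally finitely. It is also stable under the $*$-derivations $H_\xi$ given by covariant differentiation along the standard horizontal vector fields of $P$. These operations commute with the coaction.

Put $\sI_q=\{c\in\sF:c(q)=0\}$ and $\varepsilon_q(c)=(id\otimes\varepsilon)c(q)$. Then $\sI_q$ is the largest invariant subspace of $\ker\varepsilon_q$, and $\sI_{qo}=o^{-1}\sI_q$ for $o\in O(d)$.

\emph{Step 1: the ideals $\sI_q$ form one orbit.} Take a triple $(x,y,\rho)$ with $\mathcal T\neq0$, and $p\in P_y$. By Proposition~\ref{derivatives}, each $c(p)$ acts on $\mathcal H$ as an element of $C^*(1,a_{ij})\otimes M_m$. A character of $C^*(1,a_{ij})$ defines an isometry $T_yU\to T_xU$, which carries $p$ to a frame $q\in P_x$. By \eqref{chain},
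\begin{equation}\label{char}
\text{this character sends }c(p)|_{\mathcal H}\text{ to }\varepsilon_q(c).
\end{equation}
So $\sI_p\subseteq\ker\varepsilon_q$, and hence $\sI_p\subseteq\sI_q$. For a finite dimensional $O(d)$-stable $W\subseteq\sF$, the number $\dim(W\cap\sI_p)$ depends only on $y$. Exchanging $x$ and $y$ shows that it is constant. Thus $\sI_p=\sI_q$.

Now fix $p\in P_\pi$ and put $\sC=\{c(p):c\in\sF\}\cong\sF/\sI_p$. This is an extension based at $\pi$. Let $L_0\subseteq O(d)$ be the stabilizer of $\sI_p$. It acts on $\sC$ through $L$. The set $P_0=\{q:\sI_q=\sI_p\}$ meets each fiber $P_x$ in exactly one $L_0$-orbit, and $\varepsilon_q$ is a lift of $x$ for $q$ in that orbit.

\emph{Step 2: $\sC$ is Galois.} Take $\rho,v$ as in \eqref{stine} with $x=y=\pi$. Let $c(p)\in\sC^{L_0}\cap\ker E_\pi$. Then $\varepsilon_q(c)$ is constant on $P_0\cap P_\pi$, so $c(p)v=v\varepsilon_p(c)$ by \eqref{char}. Also $\varepsilon_p(c)=v^*c(p)v=0$. Hence $c(p)v=0$.

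The space $\sC^{L_0}\cap\ker E_\pi$ is invariant and $*$-closed. For a multiplet $(c_k)$ in it, $E_\pi(\sum c_kc_k^*)$ is a scalar, and its image under $\pi$ is $\sum v^*c_kc_k^*v=0$. So the space is zero, and $\sC^L=\sC^{L_0}=\sB$.

\emph{Step 3: automorphisms.} Fix $\xi\in\mathbb R^d$ and let $p(t)$ be the corresponding horizontal curve through $p$. For $W$ as above, the spaces $W\cap\sI_{p(t)}$ are the kernels of a smooth family of linear maps of constant rank. They form a smooth curve in one $O(d)$-orbit of a Grassmannian. So there is a smooth curve $o(t)\in O(d)$ with $o(0)=1$ and $c(p(t)o(t))=0$ for all $c\in W\cap\sI_p$. Differentiating, we see that
\[
\{\eta\in\mathfrak o(d):(H_\xi+\eta)(W\cap\sI_p)\subseteq\sI_p\}
\]
is a nonempty affine space. These spaces decrease as $W$ grows, so they have a common point $\eta$. Then $H_\xi+\eta$ induces an equivariant $*$-derivation $\delta_\xi$ of $\sC$. For $q\in P_0\cap P_x$ and $b\in\sB$ we have $\varepsilon_q\delta_\xi(b)=\nabla_{q\xi}b(x)$.

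Let $\xi_1,\dots,\xi_d$ be a basis and put $\tx=\varepsilon_q$. The derivations preserve spectral subspaces, so $k_t=\exp(\sum t_j\delta_{\xi_j})$ is defined. It lies in $K$ by Lemma~\ref{ext}(2). By Lemma~\ref{ext}(1), $\tx k_t$ is a representation of $B$. For small $t$ its class lies in the chart of $x$ and depends smoothly on $t$, with partial derivatives $q\xi_j$ at $0$. So these classes fill a neighborhood of $x$, and $\Phi_{\tx}$ is injective on the ideal of that neighborhood. Lemma~\ref{ext}(3) gives the first assertion. It also gives (1), because central projections of $B$ lie in $C^K$.

\emph{Proof of (2).} Choose $x\in U$ with $x(J)\neq0$. The representative function $\Phi_{\tx}(b)$ vanishes near $1\in K$. By analyticity it vanishes on the identity component $K^0$, and hence on $SK^0L$. The space $S\backslash K/K^0L$ is compact and totally disconnected, and each clopen subset of it gives a central projection of $\Phi_{\tx}(C)^L\cong zB$. So $K=SK^0L$, and $bz=0$.

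\emph{Proof of (3).} For a multiplet $(c_k)$ in $\sC$, the positive matrix $(E_L(c_k^*c_l))$ has its square root in the algebra \eqref{gram}. Hence $E_L(c^*c)$ is a sum of elements $b^*b$ with $b\in\sB$, for every $c\in\sC$. So each positive functional $\psi$ on $\sB$ extends to the positive functional $\psi E_L$ on $\sC$.

Since $\sum c_kc_k^*\in R$ for every multiplet, the GNS representation of $\psi E_L$ is bounded and $\sC$ has a universal $C^*$-norm. Averaging over $K$ is faithful on the universal completion and maps $\sC$ into the finite dimensional algebra $C^K$. By \eqref{norm} the universal norm is the norm of $C$. So $\psi$ is bounded on $B$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{galois}]
For a finite set $i\subseteq\sB$, let $\sB_i$ be the invariant subalgebra it generates and $B_i$ the closure of $\sB_i$ in $B_r$. Each $\sB_i$ is finitely generated. Proposition~\ref{fg}(3) shows that the norms of $B$ and $B_r$ agree on it, so $B=B_r$. A central projection of $B$ is at distance less than $1$ from a projection of some $B_i$. The two commute, so they are equal. By Proposition~\ref{fg}(1) the projection lies in $\sB_i$.

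Let $x\in\hat B_0$ have dimension $m$. Take an ideal $J$ with $x(J)\neq0$ whose irreducible representations all have dimension $m$. For large $i$, $x$ is irreducible on $B_i$ and nonzero on $J\cap B_i$. Let $z_i$ be the minimal central projection of $B_i$ with $x(z_i)=1$.

We claim that $z_i$ is central in $B$. The irreducible representations of $z_i(J\cap B_i)$ have dimension at most $m$. Those of dimension $m$ form the spectrum of an ideal $J_i$ of $B_i$, with $x(J_i)\neq0$. An irreducible representation of $B$ which is nonzero on $J_i$ has dimension $m$. So it is irreducible on $J_i$ and sends $z_i$ to $1$. Hence $(1-z_i)BJ_i=0$. Let $E_i:B\to B_i$ be the expectation of Lemma~\ref{expect}. For $b\in(1-z_i)\sB z_i$, the element $E_i(b^*b)\in z_i\sB_i$ annihilates $J_i$. It is zero by Proposition~\ref{fg}(2). So $b=0$, and the claim follows.

Let $U_i\subseteq\hat B_i$ be the dense set of Section 3. We can choose irreducible representations $x_i:B_i\to M_m$ with class in $U_i\cap\hat J_i$ and $\|x_i(b)-x(b)\|\leq1/|i|$ for $b\in i$. Do this for every $x\in\hat B_0$. Fix one such point $\pi$, of dimension $n$. Proposition~\ref{fg} gives Galois extensions $\sC_i\subseteq M_n\odot\sA$ of $\sB_i$ based at $\pi_i$, with groups $L_i\subseteq K_i$ and lifts $\tx_i$.

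Take limits along an ultrafilter containing all tails of the index set. Let $\sC$ consist of the limits of bounded families $c_i\in\sC_i$ that stay in a finite dimensional subspace of $M_n\odot\sA$. This is an invariant subalgebra. It contains $\alpha_\pi(b)=\lim\alpha_{\pi_i}(b)$ for $b\in\sB$, so it is an extension based at $\pi$.

Given $k_i\in K_i$, define
\[
k(\lim c_i)=\lim k_ic_i,\qquad\tx(\lim c_i)=\lim\tx_i(c_i).
\]
These maps are well defined, because the $k_i$ are isometric and preserve spectral subspaces, and the $\tx_i$ are contractive. Then $\tx$ is a lift of $x$ and $k\in\Aut(\sC)$. By the first paragraph $k\in K$. If $k_i\in L_i$ for all $i$, then $k\in L$.

Let $c=\lim c_i\in\sC^L$. Choose $l_i\in L_i$ maximizing $\|l_ic_i-c_i\|$. These maxima tend to $0$, so $c=\lim E_{L_i}(c_i)=\lim\alpha_{\pi_i}(b_i)$. The $b_i$ are bounded and lie in finitely many spectral subspaces of $\sB$. So $c\in\alpha_\pi(\sB)$, and $\sC$ is Galois.

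Finally, for $b\in\sB$ choose $k_i\in K_i$ with $\|\tx_ik_i\alpha_{\pi_i}(b)\|=\|z_ib\|$. Then $\|\Phi_{\tx}(b)\|\geq\lim\|z_ib\|$. By the claim this gives the inequality $\geq$ in \eqref{cover}. The other inequality holds because $\Phi_{\tx}(e)=1$ whenever $x(e)=1$.
\end{proof}

\begin{corollary}
A liminal quantum homogeneous space with countable spectrum is finite dimensional.
\end{corollary}

\begin{proof}
By Baire's theorem the spectrum has an isolated point, which gives a matrix direct summand. The algebra is reduced by Theorem~\ref{galois}, so Theorem~\ref{dkss} applies.
\end{proof}

\subsection{Crossed products by finite groups}

\begin{lemma}\label{converse}
If a compact group $H$ acts ergodically on $D$ and $F\subseteq H$ is a finite subgroup, then $D\rtimes F$ is a quantum homogeneous space.
\end{lemma}

\begin{proof}
Let $F$ act on $H$ by conjugation, and write $\lambda_f$ for the canonical unitaries of a crossed product. By \cite{Wang95}, $C(H)\rtimes F$ is a compact quantum group with $\Delta(a\lambda_f)=\Delta(a)(\lambda_f\otimes\lambda_f)$. Its Haar state is $a\lambda_f\mapsto\delta_{f,1}\int a$. Define $\alpha_0:D\to C(H,D)$ by $\alpha_0(d)(k)=kd$. Conjugating $\alpha_0(d)$ by $\lambda_f\otimes\lambda_f$ gives the function $k\mapsto f(f^{-1}kf)d$, which is $\alpha_0(fd)$. So $\alpha(d\lambda_f)=\alpha_0(d)(\lambda_f\otimes\lambda_f)$ defines a $*$-homomorphism. It is an action because $\alpha_0$ is. It is ergodic because $(id\otimes h)\alpha(d\lambda_f)=\delta_{f,1}\int kd\,dk$ is scalar.
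\end{proof}

We use a standard form of the imprimitivity theorem. Let a compact group $H$ act on a compact space $Y$ and on $M_m$, and let a closed normal subgroup $N$ act freely on $Y$. Then
\begin{equation}\label{imprim}
C(Y,M_m)\rtimes H\sim C(Y,M_m)^N\rtimes(H/N).
\end{equation}
Indeed the right side is the corner cut out by the averaging projection of $N$, and this projection is full already in $C(Y)\rtimes N$ \cite{Rieffel}.

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{converse} gives (2)$\Rightarrow$(1). The hypotheses and the remaining conclusions are preserved by Morita equivalence of unital algebras. So we may assume that $B$ itself carries an ergodic action. Take the extension of Theorem~\ref{galois}.

Let $z$ be a minimal central projection and choose $x\in\hat B_0$ with $x(z)=1$. By \eqref{cover}, $\Phi_{\tx}$ is isometric on $zB$. By Lemma~\ref{ext}(3), $C^K$ is finite dimensional, so $B$ has finitely many central projections. Applying this to each minimal one gives a $K$-equivariant isomorphism
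\[
C\cong\bigoplus_{j=1}^rC(K,M_{m_j})^{S_j},
\]
where $S_j$ is the stabilizer of a lift $\tx_j$. This proves the last sentence of the theorem. By Lemma~\ref{ext}(4), and \eqref{imprim} applied twice to $S_j\times L$,
\[
B\sim\bigoplus_jC(K/L,M_{m_j})\rtimes S_j.
\]
We have $I\subseteq K$ by Lemma~\ref{ext}(2). By Lemma~\ref{stab}, $F_j=S_j/I$ is finite and $I$ acts freely on $K/L$.

Let $\tilde S_j$ be the group of pairs $(s,w)\in S_j\times U(m_j)$ with $\tx_js=\Ad(w)\tx_j$. The map $v\mapsto(\Ad v,\tx_j(v))$ embeds $\mathcal U(R)$ as a normal subgroup with quotient $F_j$. Let $\mathcal U(R)$ act on $R$ by left multiplication, and induce this representation to $\tilde S_j$. Its restriction to $\mathcal U(R)$ is a sum of $|F_j|$ copies of $R$, since twisting by an automorphism of $R$ does not change the class of the regular module. Taking suitable multiples, we get unitary representations of all the $\tilde S_j$ on one space $W=R\otimes\C^N$, which extend left multiplication by $\mathcal U(R)$.

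The central circle of $\tilde S_j$ acts in the same way on $W$ and on $\C^{m_j}$. So $M_{m_j}$ and $\End W$ are $S_j$-equivariantly Morita equivalent. Using \eqref{imprim} once more,
\[
B\sim\bigoplus_jD\rtimes F_j,\qquad D=C(K/L,\End W)^{\mathcal U(R)}.
\]

Consider the compact group
\[
K'=\{(k,w)\in K\times U(W):waw^*=k(a)\text{ for all }a\in R\}.
\]
It maps onto $K$, contains every $\tilde S_j$, and contains $\mathcal U(R)$ as a normal subgroup. It acts on $C(K/L,\End W)$ by $((k,w)f)(t)=wf(k^{-1}t)w^*$. A fixed function is determined by its value at the coset $L$. This value commutes with $w$ whenever $(l,w)\in K'$ and $l\in L$. Taking $l=1$ shows that it lies in $R$, and then it lies in $R^L=\C$. So $H=K'/\mathcal U(R)$ acts ergodically on $D$ and contains every $F_j$.

Finally put $F=\prod F_j$ and $\Omega=\bigsqcup F/F_j$. The wreath product $H^\Omega\rtimes\operatorname{Sym}(\Omega)$ acts ergodically on $D\otimes C(\Omega)$. Embed $F$ in it by letting $F$ act on $D\otimes C(F/F_j)$ through $F_j$ on the first factor and by translation on the second. Then
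\[
(D\otimes C(\Omega))\rtimes F\cong\bigoplus_jM_{[F:F_j]}(D\rtimes F_j)\sim B.\qedhere
\]
\end{proof}

\begin{example}\label{sharp}
Suppose that a unital type I algebra $B$ satisfies Theorem~\ref{main}(2). Then $D$ has a finite dimensional representation, so it embeds in some $C(H,M_m)$. Hence the irreducible representations of $B$ have bounded dimension. The following quantum homogeneous spaces therefore do not satisfy (2).
\begin{enumerate}
\item The standard Podle\'s sphere is the unitization of the compact operators. It is of type I and has connected spectrum.
\item Let $\Lambda_k=(\mathbb Z/k)^2$ and $Y=\prod_{k\geq1}(\Lambda_k\sqcup\{*\})$. This is the boundary of a rooted tree whose compact automorphism group $H$ acts transitively on it. Embed $\Lambda=\prod\Lambda_k$ in $H$ by letting it translate the first coordinate different from $*$. The Weyl matrices give an ergodic action of $\Lambda$ on $Q=\bigotimes M_k$. The algebra $B=C(Y,Q)^\Lambda$ is a $2$-cocycle deformation of $C(Y)$, so a quantum group monoidally equivalent to $H$ acts ergodically on it \cite{BDV,DV}. Its fibers over $Y/\Lambda$ are the fixed point algebras in $Q$ of the stabilizers, namely the algebras $M_k$, $k\geq1$. So $B$ is liminal, with irreducible representations of every finite dimension.
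\end{enumerate}
\end{example}

\section{Matrix algebras over compact Hausdorff spaces}

In this section we prove Theorem~\ref{stable}. Suppose that $\G$ acts ergodically on $B=M_n(C(X))$, and take the extension of Theorem~\ref{galois}. Here $\hat B_0=X$.

By Lemma~\ref{ext}(2), $C$ embeds in a product of copies of $M_n$. So every irreducible representation of $C$ has dimension $n$ and is irreducible on $B$. Let $Z$ be the spectrum of $C$. It is compact Hausdorff, and $K$ acts on it on the right, with $I$ acting trivially. By Lemmas~\ref{stab}(2) and~\ref{ext}(2), $L$ acts freely and $Z/L=X$. By \eqref{cover}, the $K$-orbits are the preimages of the components of $X$. In particular each orbit is an intersection of clopen sets.

\subsection{Finite stages}

The quantum group $\G\times K$ acts ergodically on the liminal algebra $C$, with Podle\'s algebra $\sC$. So the results of Sections 3 and 4 apply to it. From now on ``invariant'' refers to $\G\times K$.

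By compactness, there is a finite subset of $\sB$ whose values generate $M_n$ at every point of $X$. Let $\sC_\emptyset$ be the invariant subalgebra generated by this subset and $R$. Let $\Lambda$ be the set of finite dimensional invariant subspaces of $\sC$. For a finite set $i\subseteq\Lambda$, let $\sC_i$ now denote the subalgebra generated by $\sC_\emptyset$ and the members of $i$. Its closure $C_i$ has only $n$-dimensional irreducible representations, and its spectrum $Z_i$ is a quotient of $Z$. Intertwiners are determined up to scalars on $\sC_\emptyset$. Hence $Z_{i\cup j}$ embeds in $Z_i\times Z_j$, and $Z=\varprojlim Z_i$.

Let $N_i$ be the kernel of the action of $K$ on $\sC_i$. The Lie group $K_i=K/N_iI$ acts on $Z_i$. Its stabilizers are finite, by Lemma~\ref{stab} applied to the extension $\sC_i$ of $\sB\cap\sC_i$. They are trivial if $n=1$.

\begin{lemma}\label{degree}
Each $Z_i$ is a finite union of $K$-orbits. For $i\subseteq j$, the map $Z_j/N_i\to Z_i$ is a finite covering of constant degree.
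\end{lemma}

\begin{proof}
Let $E:C\to C_i$ be the expectation of Lemma~\ref{expect}. The characteristic function $e$ of a nonempty clopen set $O\subseteq Z$ lies in $\sC$, by Theorem~\ref{galois}. So $E(e)$ is a nonzero element of $\sC_i$. It annihilates the ideal of elements of $C_i$ that vanish on the image of $O$. By Proposition~\ref{fg}(1) and (2), this image contains one of the finitely many components of $Z_i$.

Given finitely many distinct orbits in $Z_i$, lift them to orbits in $Z$. These have clopen neighborhoods with pairwise disjoint images. So $Z_i$ has no more orbits than components. It follows that $Z_j/N_i\to Z_i$ is an equivariant map between finite unions of $K_i$-orbits with finite stabilizers, and hence a finite covering.

To compute its degree we use the index of $E$ \cite{Watatani}. The algebra $C'=C_j^{N_i}$ has spectrum $Z_j/N_i$. So it is generated as a right $C_i$-module by a multiplet $(c_k)$. Let $T^+$ be the generalized inverse of $T=(E(c_k^*c_l))$ in the finite dimensional algebra \eqref{gram}. By the defining relation of that algebra, $\iota=\sum c_kT^+_{kl}c_l^*$ is fixed by the coaction, so it is a scalar. Since $E$ is faithful, the row $(c_k)$ is killed by $1-T^+T$. Therefore
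\[
a=\sum_{k,l}c_kT^+_{kl}E(c_l^*a)\qquad(a\in C').
\]
As $E$ is a bimodule map, $E(a)(\zeta)=\sum_{\zeta'\mapsto\zeta}t(\zeta')a(\zeta')$ for $\zeta\in Z_i$, with scalar weights of sum $1$. Take $a$ central, equal to $1$ at $\zeta'$ and to $0$ on the rest of the fiber. Evaluating the last display at $\zeta'$ gives $1=\iota\,t(\zeta')$. So every fiber has $\iota$ points.
\end{proof}

Write $Z_\emptyset=\bigsqcup_sF_s\backslash K_\emptyset$ with finitely many finite groups $F_s$. Put
\[
F=\prod_sF_s,\qquad\tZ_\emptyset=\bigsqcup_sF\times_{F_s}K_\emptyset.
\]
Then $F$ and $K_\emptyset$ act freely on $\tZ_\emptyset$, the actions commute, and $F\backslash\tZ_\emptyset=Z_\emptyset$. Let $\tZ_i$ and $\tZ$ be the pullbacks of this principal $F$-bundle to $Z_i$ and $Z$.

An element of $K$ which fixes a point of $\tZ_i$ lies in $N_\emptyset I$, and then in $N_iI$ by Lemma~\ref{stab}(2). With Lemma~\ref{degree} we obtain:
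\begin{itemize}
\item[($*$)] $\tZ_i$ is a finite union of free $K_i$-orbits, and for $i\subseteq j$ the same number of orbits of $\tZ_j$ lies over each orbit of $\tZ_i$.
\end{itemize}

\subsection{A transitive compact group}

The following transfinite argument is in the spirit of the proof that profinite groups are homeomorphic to products of finite sets.

\begin{lemma}\label{transitive}
There is a compact group $H\supseteq F$ which acts continuously and transitively on $\tZ$ and commutes with $K$.
\end{lemma}

\begin{proof}
Well-order $\Lambda$. Fix $\lambda\in\Lambda$, and let $i$ be a finite set of predecessors of $\lambda$. By ($*$), the fibers of $\tZ_{i\cup\{\lambda\}}\to\tZ_i$ are mutually diffeomorphic closed submanifolds of $\tZ_{\{\lambda\}}$, each a finite union of copies of one compact Lie group. They shrink as $i$ grows. Choose $i=i(\lambda)$ to minimize first their dimension and then their number of components. They cannot shrink further, so
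\begin{equation}\label{pullback}
\tZ_{j\cup\{\lambda\}}=\tZ_j\times_{\tZ_{i(\lambda)}}\tZ_{i(\lambda)\cup\{\lambda\}}
\end{equation}
for every finite set $j\supseteq i(\lambda)$ of predecessors of $\lambda$.

Call a finite set $j$ \emph{saturated} if $\lambda\in j$ implies $i(\lambda)\subseteq j$. Enlarging the sets $i(\lambda)$ recursively, we may assume that they are all saturated. Then every finite set lies in a saturated one.

By ($*$), the group $H_j$ of $K$-equivariant homeomorphisms of $\tZ_j$ is compact and transitive. Let $H$ be the group of compatible families $(h_j)\in\prod H_j$, where $j$ runs over the saturated sets. It is compact, acts continuously on $\tZ$, commutes with $K$ and contains $F$.

Given $\zeta,\zeta'\in\tZ$, we construct by transfinite recursion a compatible family which carries the image of $\zeta$ to that of $\zeta'$ at each stage. Begin with a suitable $h_\emptyset$. Suppose that $h_j$ is defined for the saturated sets of predecessors of $\lambda$. By ($*$), the permutation of orbits induced by $h_{i(\lambda)}$ lifts to the orbits of $\tZ_{i(\lambda)\cup\{\lambda\}}$, with the orbit of $\zeta$ going to that of $\zeta'$. Since the orbits are free, we can lift $h_{i(\lambda)}$ itself by prescribing the image of one point in each orbit, and we send $\zeta$ to $\zeta'$. Formula \eqref{pullback} then defines $h_j$, compatibly, for every saturated $j$ with largest element $\lambda$. This completes the recursion, and $H$ is transitive.
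\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
(1)$\Rightarrow$(2). The group $H$ of Lemma~\ref{transitive} acts transitively on $Y=\tZ/L$, and $F\backslash Y=Z/L=X$. Since $L$ acts freely on $Z$ and $F$ acts freely on $\tZ$, the action of $F$ on $Y$ is free. If $n=1$, all the groups $F_s$ are trivial.

(2)$\Rightarrow$(1). The algebra $C(Y)\rtimes F$ is the algebra of endomorphisms of the vector bundle $Y\times_F\ell^2(F)$ over $X$. This bundle is pulled back from the bundle $V$ associated with the regular representation over a finite subcomplex of $BF$.

Put $N=|F|$. Since $V\otimes V\cong V^{\oplus N}$, the $K$-theory class $\xi=[V]-N$ satisfies $\xi^2=-N\xi$. It has rank zero, so it is nilpotent, and hence $N^k\xi=0$ for some $k$. Stably trivial bundles of large rank over a finite complex are trivial. So $V^{\oplus m}$ is trivial for some $m$, and
\[
M_{mN}(C(X))\cong(M_m\otimes C(Y))\rtimes F.
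\]
The group $PU(m)\times H$ acts ergodically on $M_m\otimes C(Y)$, and Lemma~\ref{converse} finishes the proof.
\end{proof}

\end{document}
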